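\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\pol}{|I|^{\Oh(1)}}
\newcommand{\Moral}[1]{\textsc{$(#1+v)$-Moral BNSL}}
\newcommand{\Skel}[1]{\textsc{$(#1+v)$-Skeleton BNSL}}

\title{Learning Bayesian Networks with Bounded Dissociation Number:\\ Faster Algorithms and a Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of learning an optimal Bayesian network on $n$ variables whose moralized graph or skeleton is at most $k$ vertex deletions away from a graph class $\Pi$. For moralized graphs and the class of graphs of maximum degree~1, Grüttemeier and Komusiewicz [JAIR 2022] gave an algorithm with running time $n^{3k}\cdot k^{\Oh(k)}\cdot\pol$, where $|I|$ is the input size. We improve this to $n^{2k}\cdot\pol$. With randomization, we obtain $(2n)^k\cdot\pol$ for polynomially bounded scores, and an approximation scheme with the same dependence on $k$ for arbitrary scores. The exponent $k$ is optimal under the Strong Exponential Time Hypothesis. We also solve the skeleton version in polynomial time for constant $k$, which answers an open question. Finally, we classify all classes $\Pi$ that are closed under subgraphs. If $\Pi$ has bounded dissociation number, then our exact algorithms apply with the same running times. Otherwise, both versions are NP-hard for every fixed $k\ge 1$.
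\end{abstract}

\section{Introduction}

The structure of a Bayesian network is a directed acyclic graph (DAG) on a set of $n$ random variables. In \textsc{Bayesian Network Structure Learning (BNSL)}, each variable comes with scores for its possible parent sets, and one looks for a DAG of maximum total score. To keep inference in the learned network feasible, one often demands that an associated undirected graph is sparse. This is either the \emph{skeleton}, obtained by ignoring directions, or the \emph{moralized graph}, in which additionally any two parents of the same vertex are adjacent.

We study constraints of the form ``after deleting at most $k$ vertices, the graph belongs to $\Pi$'' and ask two questions. For which classes $\Pi$ can an optimal network be found in polynomial time for every constant $k$? And how fast must the degree of the polynomial grow with $k$?

\paragraph{Known Results.}
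BNSL is NP-hard~\cite{C96}. It remains so if the skeleton must be a forest~\cite{D99}, if the network must be a path~\cite{M01}, or if the moralized graph must have treewidth at most~2~\cite{KP13}. If the moralized graph must be a forest, then one has to find an optimal branching, which takes polynomial time~\cite{E67}. Korhonen and Parviainen~\cite{KP15} handled moralized graphs with a vertex cover of size $k$ in $4^k n^{2k+\Oh(1)}$ time. Harviainen and Koivisto~\cite{HK23} lowered the factor $n^{2k}$ to essentially~$n^k$.

The work closest to ours is that of Grüttemeier and Komusiewicz~\cite{GK22}. They consider the \emph{dissociation number}, the number of vertex deletions needed to reach maximum degree at most~1. Their main algorithm learns an optimal network whose moralized graph has dissociation number at most $k$ in $n^{3k}\cdot k^{\Oh(k)}\cdot\pol$ time. We know of no later improvement. They ask whether the factor $k^{\Oh(k)}$ can be reduced to $2^{\Oh(k)}$, and whether the skeleton version is polynomial-time solvable for constant $k$. They also show that both versions are W[2]-hard for $k$. For maximum degree~2, and for components of size at most $c\ge3$, they prove NP-hardness with $k=0$.

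\paragraph{Our Results.}
Table~\ref{tab} compares our results with the previous ones.

\begin{table}[t]
\caption{Previous and new bounds. Factors $\pol$ are omitted, $t$ is the score threshold, and $\delta$ is the maximum number of potential parent sets of a vertex. The running time lower bounds assume SETH.}\label{tab}
\begin{center}\small
\begin{tabular}{lll}
\toprule
\textbf{Constraint} & \textbf{Previous \cite{GK22}} & \textbf{This work}\\
\midrule
Dissociation number $\le k$, & $n^{3k}k^{\Oh(k)}$ & $n^{2k}$ (Thm~\ref{thm:moral})\\
moralized graph & & $(2n)^k\, t$, randomized (Thm~\ref{thm:moral})\\
 & W[2]-h & no $n^{(1-\varepsilon)k}$, even if $t\le n$ (Thm~\ref{thm:lower})\\
\midrule
Dissociation number $\le k$, & XP open & $(n\delta)^k$ (Thm~\ref{thm:skel})\\
skeleton & W[2]-h & no $(n\delta)^{(1-\varepsilon)k}$ (Thm~\ref{thm:lower})\\
\midrule
Distance $\le k$ to a & individual & the same algorithms if $\Pi$ has\\
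monotone class $\Pi$ & classes & bounded dissociation number,\\
 & & else NP-h for all $k\ge1$ (Thm~\ref{thm:dich})\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

The algorithm of~\cite{GK22} enumerates the deleted set $S$ together with up to $2k$ ancestors of $S$, and finds the rest of the network by a matching computation. We keep the use of matchings, but let the matching choose the ancestors as well. Once $S$ is ordered, acyclicity can be checked separately for each component outside $S$. What remains is to distribute the vertices of $S$ among the edges of a matching. This can be done deterministically with $n^k$ matching computations. It can also be done with a single Pfaffian, at a cost of $2^k t\cdot\pol$. Thus, for polynomially bounded scores, the exponent drops from $3k$ to $k$, which is the value known for vertex covers. We show that it cannot drop to $(1-\varepsilon)k$. The same approach solves the skeleton version, again with a matching lower bound. This answers both questions mentioned above.

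We then show that the dissociation number is exactly the boundary of tractability. For a class $\Pi$ closed under subgraphs, and assuming $\mathrm{P}\ne\mathrm{NP}$, either learning problem is polynomial-time solvable for every constant $k$ if and only if the graphs in $\Pi$ have bounded dissociation number. As a special case, learning is NP-hard if the moralized graph has to be a forest plus one vertex.

One gap remains. We reach the exponent $k$ for moralized graphs with randomization, and either for polynomially bounded scores or up to a factor $1-\varepsilon$ in the score. For exact optimization with arbitrary binary scores, our exponent is $2k$.

\section{Preliminaries}

\subsection{Notation}
We follow the terminology of~\cite{GK22}. In a DAG $D$, let $P_v$ denote the set of parents of $v$, and call $P_v\cup\{v\}$ the \emph{family} of $v$. The skeleton $\Sk(D)$ joins every vertex to its parents. In the moralized graph $\Mo(D)$, two vertices are adjacent if and only if some family contains both. A set $S$ is a \emph{dissociation set} of a graph $G$ if all components of $G-S$ have at most two vertices. The dissociation number of $G$ is the minimum size of such a set.

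Graph classes are nonempty and closed under isomorphism. A class is \emph{monotone} if it is closed under taking subgraphs. The class $\Pi+kv$ consists of the graphs $G$ such that $G-S\in\Pi$ for some set $S$ of at most $k$ vertices. It is monotone whenever $\Pi$ is. We write $\Pi_1$ for the graphs of maximum degree at most~1 and $\Pi_F$ for the forests. For graphs $F$ and $H$, we write $F+mH$ for the disjoint union of $F$ and $m$ copies of~$H$.

\subsection{Bayesian Network Structure Learning}

\paragraph{Problem Definitions.} For a fixed monotone class $\Pi$, we study the following problem.
\begin{center}
\begin{minipage}{.9\linewidth}
\Moral{\Pi}\\
\textbf{Input}: A set $N$ of $n$ vertices, local scores $\Fa=\{f_v\colon 2^{N\setminus\{v\}}\to\mathbb{N}_0\mid v\in N\}$, and integers $t\ge1$ and $k\ge0$.\\
\textbf{Question}: Does some DAG $D$ on $N$ with $\Mo(D)\in\Pi+kv$ have score $\sum_{v\in N}f_v(P_v)\ge t$?
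\end{minipage}
\end{center}
In \Skel{\Pi}, the constraint is $\Sk(D)\in\Pi+kv$ instead.

\paragraph{Input Representation.} The \emph{potential parent sets} of $v$ are the empty set and the sets of positive score. An instance $I$ lists these sets with their scores in binary. We let $\delta$ denote the largest number of potential parent sets of a vertex. Replacing a parent set of score~0 by $\emptyset$ does not decrease the score and preserves every monotone constraint. We therefore consider only DAGs in which all parent sets are potential. For $U\subseteq N\setminus\{v\}$, the value $\widehat f_v(U):=\max_{P\subseteq U}f_v(P)$ can be computed by scanning the list of $v$.

\subsection{Complexity Assumptions}
An \emph{XP-time algorithm} runs in $|I|^{g(k)}$ time for a computable function $g$. We use the Strong Exponential Time Hypothesis (SETH)~\cite{IP01} in its randomized form. It implies that for no $\varepsilon>0$, satisfiability of CNF formulas with $q$ variables and $m$ clauses can be decided with bounded error in $2^{(1-\varepsilon)q}m^{\Oh(1)}$ time.

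By \textsc{Sparse SAT} we mean satisfiability of CNF formulas in which each clause has two or three literals and each variable occurs at most three times. This problem is NP-hard~\cite{T84}. An \emph{occurrence} is a position of a literal in a clause.

\section{BNSL with Bounded Dissociation Number}\label{sec:diss}

In Section~\ref{sec:blocks}, we reduce \Moral{\Pi_1} to a partition problem, which we solve in Section~\ref{sec:find}. Section~\ref{sec:moral} combines these steps. Section~\ref{sec:skel} treats skeletons, and Section~\ref{sec:lower} contains the lower bounds.

Every set of $n-1$ vertices is a dissociation set, and so is every superset of a dissociation set. Hence, we may assume that $k<n$ and look for a dissociation set of size exactly $k$.

\subsection{Blocks and Decompositions}\label{sec:blocks}

Let $\sigma=(s_1,\dots,s_\ell)$ be a sequence of $\ell<n$ distinct vertices. Let $S$ be the set of these vertices, and let $R:=N\setminus S$. In this section $\ell=k$; slightly longer sequences appear in Section~\ref{sec:classes}.

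\begin{definition}
A \emph{block} is a set of one or two vertices of $R$. A \emph{decomposition} is a collection of pairs $(B_1,X_1),\dots,(B_r,X_r)$ such that the $B_j$ are blocks that partition $R$, and the $X_j$ are pairwise disjoint, possibly empty sets with union $S$.
\end{definition}

Intuitively, the blocks are the components of the moralized graph outside $S$, and $X_j$ contains the vertices of $S$ that may take parents from $B_j$. A \emph{local order} for a block $B$ is a linear order $\prec$ of $S\cup B$ with $s_1\prec\dots\prec s_\ell$. For $X\subseteq S$, we define
\begin{equation}\label{eq:w}
w_\sigma(B,X):=\max_{\prec}\ \sum_{v\in B\cup X}\widehat f_v\bigl(\{u\in S\cup B\mid u\prec v\}\bigr),
\end{equation}
where $\prec$ ranges over the local orders for $B$. There are at most $(\ell+2)^2$ of them, so $w_\sigma(B,X)$ can be computed in polynomial time. The \emph{weight} of a decomposition is $\sum_j w_\sigma(B_j,X_j)$.

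The local orders of different blocks never conflict.

\begin{lemma}\label{lem:merge}
Let $R$ be partitioned into blocks $B_1,\dots,B_r$, and let $\prec_j$ be a local order for $B_j$. Then some linear order of $N$ extends every $\prec_j$.
\end{lemma}
\begin{proof}
Each $\prec_j$ places every vertex of $B_j$ into one of the $\ell+1$ gaps of $\sigma$, counting both ends. Within each gap, list first its vertices from $B_1$ according to $\prec_1$, then its vertices from $B_2$ according to $\prec_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:dec}
The maximum weight of a decomposition equals the maximum score of a DAG $D$ on $N$ such that $S$ is a dissociation set of $\Mo(D)$ and some topological order of $D$ extends~$\sigma$.
\end{lemma}
\begin{proof}
$(\le)$ Take a decomposition. For each $j$, choose a local order $\prec_j$ and parent sets for the vertices of $B_j\cup X_j$ that attain~\eqref{eq:w}. The sets $B_j\cup X_j$ partition $N$. Thus we obtain a directed graph $D$ whose score is the weight of the decomposition. All arcs point forward in the order from Lemma~\ref{lem:merge}, so this is a topological order extending $\sigma$. Every family lies in some set $S\cup B_j$. Hence, every edge of $\Mo(D)-S$ lies inside a block.

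$(\ge)$ Take such a DAG $D$ with its topological order $\prec$. Let $B_1,\dots,B_r$ be the vertex sets of the components of $\Mo(D)-S$. Every family is a clique of $\Mo(D)$ and therefore lies in some set $S\cup B_j$. In particular, the family of $v\in B_j$ lies in $S\cup B_j$. Put each $s\in S$ into exactly one set $X_j$ such that $S\cup B_j$ contains the family of $s$. Restricting $\prec$ to $S\cup B_j$ shows that $w_\sigma(B_j,X_j)\ge\sum_{v\in B_j\cup X_j}f_v(P_v)$. Now sum over $j$.
\end{proof}

\subsection{Finding an Optimal Decomposition}\label{sec:find}

In this subsection, $w(B,X)\in\mathbb{N}_0\cup\{-\infty\}$ is any weight function that can be evaluated in $\pol$ time.

We encode partitions into blocks as perfect matchings. The graph $G_R$ has the vertices of $R$ and a copy $v'$ of every $v\in R$. The block $\{u,v\}$ is represented by the edge $\{u,v\}$, and the block $\{v\}$ by the edge $\{v,v'\}$. In addition, any two copies are joined by a \emph{dummy edge}. The non-dummy edges of a perfect matching represent a partition of $R$ into blocks. Conversely, the edges representing such a partition leave an even number of copies uncovered, so they extend to a perfect matching.

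Give the dummy edges weight~0 and omit edges of weight $-\infty$. Since maximum-weight perfect matchings can be found in polynomial time~\cite{E65}, we obtain the following.

\begin{lemma}\label{lem:match}
Given a weight in $\mathbb{N}_0\cup\{-\infty\}$ for each block, a maximum-weight partition of $R$ into blocks can be computed in polynomial time.
\end{lemma}

\begin{proposition}\label{prop:det}
A decomposition of maximum weight can be computed in $n^\ell\cdot\pol$ time.
\end{proposition}
\begin{proof}
For each of the at most $n^\ell$ maps $a\colon S\to R$, apply Lemma~\ref{lem:match} to the block weights $w(B,a^{-1}(B))$, and return the best result. For every partition into blocks $B_j$, the pairs $(B_j,a^{-1}(B_j))$ form a decomposition. Every decomposition arises in this way: let $a$ map all of $X_j$ to one vertex of~$B_j$.
\end{proof}

We next avoid the enumeration of the map $a$. We use the algebraic approach to exact matching problems~\cite{MVV87,CGM92}. Disjointness of the sets $X_j$ is detected through the absence of carries in a binary addition, an idea used by Cygan and Pilipczuk~\cite{CP10}.

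We need three standard facts. First, if a skew-symmetric matrix has the entry $a_e$ above the diagonal for each edge $e$ of a graph, and zeros for non-edges, then its Pfaffian is $\sum_M\operatorname{sgn}(M)\prod_{e\in M}a_e$. Here $M$ ranges over the perfect matchings, and $\operatorname{sgn}(M)\in\{-1,1\}$ depends only on $M$. Second, Pfaffians over a commutative ring can be computed with polynomially many additions, subtractions, and multiplications~\cite{MSV04}. Third, a nonzero polynomial of degree at most $n$ vanishes with probability at most $1/2$ if its variables are drawn independently and uniformly from $\{1,\dots,2n\}$~\cite{S80}.

\begin{proposition}\label{prop:rand}
There is a randomized algorithm with running time $2^\ell\cdot t\cdot\pol$ that finds a decomposition of weight at least $t$ with probability at least $1/2$ if one exists.
\end{proposition}
\begin{proof}
We first decide whether such a decomposition exists. Since finite weights are nonnegative, we may replace every weight larger than $t$ by $t$.

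\textit{Construction.} For $X\subseteq S$, let $c(X):=\sum_{s_i\in X}2^{i-1}$. Introduce variables $u,y,z$, and a variable $x_e$ for each edge $e$ of $G_R$. For a dummy edge, let $a_e:=x_e$. If $e$ represents the block $B$, let
\[
a_e:=x_e\sum_{X\subseteq S,\ w(B,X)\ne-\infty}u^{c(X)}\,y^{|X|}\,z^{w(B,X)}.
\]
Let $Q_h(x)$ be the coefficient of $u^{2^\ell-1}y^\ell z^h$ in the Pfaffian. The algorithm draws every $x_e$ from $\{1,\dots,2n\}$ and answers \emph{yes} if $Q_h(x)\ne0$ for some $h\ge t$.

\textit{Correctness.} A term of the expanded Pfaffian consists of a perfect matching $M$, representing blocks $B_1,\dots,B_r$, and sets $X_1,\dots,X_r$. It contributes to some $Q_h$ if and only if
\[
\sum_j|X_j|=\ell\qquad\text{and}\qquad\sum_jc(X_j)=2^\ell-1 .
\]
Every decomposition satisfies these equations. Conversely, they express $2^\ell-1$ as a sum of $\ell$ powers of two. If two summands were equal, then repeatedly merging equal summands would give a binary representation of $2^\ell-1$ with fewer than $\ell$ ones. Hence the summands are $2^0,\dots,2^{\ell-1}$, and each vertex of $S$ lies in exactly one $X_j$. It follows that
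\[
Q_h(x)=\sum_M\operatorname{sgn}(M)\,d_{M,h}\prod_{e\in M}x_e ,
\]
where $d_{M,h}$ counts the decompositions of weight $h$ whose blocks are represented by $M$. Distinct matchings give distinct monomials. So $Q_h$ is a nonzero polynomial exactly if a decomposition of weight $h$ exists. Its degree is at most $|R|\le n$. Thus the answer \emph{yes} is always correct, and it is given with probability at least $1/2$ when it is correct.

\textit{Running Time.} After drawing the $x_e$, the Pfaffian has degrees at most $n2^\ell$, $n\ell$, and $nt$ in $u$, $y$, and $z$. Its coefficients have absolute value at most $(2n)^{2n}2^{\ell n}<2^{b-2}$ for some $b\in\Oh(n^2)$. Substitute $z:=2^b$, $y:=z^{nt+1}$, and $u:=y^{n\ell+1}$. The coefficients are then the digits of the resulting integer in base $2^b$, with digits taken from $[-2^{b-1},2^{b-1})$. This integer is determined by its residue modulo $2^L$, where
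\[
L:=b\,(nt+1)(n\ell+1)(n2^\ell+1)\le 2^\ell\cdot t\cdot n^{\Oh(1)}.
\]
Each matrix entry is written down using $2^\ell$ evaluations of $w$. The Pfaffian takes polynomially many operations modulo $2^L$, each of which needs $L\cdot(\log L)^{\Oh(1)}$ time~\cite{SS71}.

\textit{Finding the Decomposition.} We determine a map $a\colon S\to R$ one value at a time. To test $a(s)=v$, set $w(B,X):=-\infty$ whenever $s\in X$ and $v\notin B$, and keep this change if the answer is still \emph{yes}. There are at most $n^2$ tests. Repeating each $\Oh(\log n)$ times makes all of them correct with probability at least $1/2$. Given $a$, we finish as in Proposition~\ref{prop:det}.
\end{proof}

\subsection{Faster XP-time Algorithms for Moralized Graphs}\label{sec:moral}

\begin{theorem}\label{thm:moral}
\Moral{\Pi_1} can be solved
\begin{enumerate}
\item[a)] deterministically in $n^{2k}\cdot\pol$ time, and
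\item[b)] in $(2n)^k\cdot t\cdot\pol$ time by a randomized algorithm that rejects every no-instance and, on a yes-instance, finds a solution with probability at least $1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every DAG has a topological order. By Lemma~\ref{lem:dec}, the input is therefore a yes-instance if and only if some sequence $\sigma$ of length $k$ admits a decomposition of weight at least $t$ under $w_\sigma$. Apply Proposition~\ref{prop:det} or Proposition~\ref{prop:rand} to each of the at most $n^k$ sequences. The proof of Lemma~\ref{lem:dec} turns a decomposition into a network in polynomial time.
\end{proof}

The usual rounding argument removes the dependence on the magnitude of the scores at the price of a small error.

\begin{corollary}\label{cor:apx}
Let $0<\varepsilon<1$, and let $\mathrm{OPT}$ be the best score of a DAG whose moralized graph has dissociation number at most $k$. Such a DAG of score at least $(1-\varepsilon)\mathrm{OPT}$ can be found with probability at least $1/2$ in $(2n)^k\cdot(|I|/\varepsilon)^{\Oh(1)}$ time.
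\end{corollary}
\begin{proof}
A clique on more than $k+2$ vertices has dissociation number greater than $k$. So we discard all parent sets with more than $k+1$ elements. Let $\mu$ be the largest remaining score; we may assume $\mu>0$. A DAG with only one nonempty parent set is now feasible, and hence $\mathrm{OPT}\ge\mu$.

Replace $f_v(P)$ by $\lfloor f_v(P)\cdot n/(\varepsilon\mu)\rfloor$. The new optimum is at most $n^2/\varepsilon$. We find a network attaining it by binary search with Theorem~\ref{thm:moral}\,b), repeating each call to reduce the error probability. Rounding loses less than $\varepsilon\mu/n$ per vertex. Thus the original score of this network is at least $\mathrm{OPT}-\varepsilon\mu$.
\end{proof}

\subsection{An XP-time Algorithm for Skeletons}\label{sec:skel}

For skeletons, a vertex of $S$ may have parents in many blocks. We enumerate the parent sets of the vertices in $S$, as is done for vertex covers in~\cite{GK22}. After that, Lemma~\ref{lem:merge} again makes the blocks independent.

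\begin{theorem}\label{thm:skel}
\Skel{\Pi_1} can be solved deterministically in $(n\delta)^k\cdot\pol$ time.
\end{theorem}
\begin{proof}
\textit{Algorithm.} Enumerate all sequences $\sigma=(s_1,\dots,s_k)$ and all choices of potential parent sets $P_1,\dots,P_k$ of these vertices with $P_i\cap S\subseteq\{s_1,\dots,s_{i-1}\}$. Call a local order for a block $B$ \emph{compatible} if, for each $i$, all vertices of $P_i\cap B$ precede $s_i$. Let
\begin{equation}\label{eq:ws}
w(B):=\max_{\prec\text{ compatible}}\ \sum_{v\in B}\widehat f_v\bigl(\{u\in S\cup B\mid u\prec v\}\bigr).
\end{equation}
Compute a maximum-weight partition $B_1,\dots,B_r$ of $R$ by Lemma~\ref{lem:match}. Answer \emph{yes} if for some choice we have $\sum_if_{s_i}(P_i)+\sum_jw(B_j)\ge t$.

\textit{Running Time.} There are at most $(n\delta)^k$ choices, and each takes polynomial time.

\textit{Correctness.} $(\Rightarrow)$ Suppose the answer is \emph{yes}. Give $s_i$ the parent set $P_i$, and give the vertices of each $B_j$ parent sets that attain~\eqref{eq:ws}. Merge the corresponding local orders by Lemma~\ref{lem:merge}. Arcs into $R$ point forward by~\eqref{eq:ws}, arcs from $R$ to $S$ by compatibility, and arcs within $S$ by the condition on the $P_i$. So we obtain a DAG of score at least $t$. Every arc within $R$ lies in a block, and hence $S$ is a dissociation set of the skeleton.

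$(\Leftarrow)$ Let $D$ be a solution with topological order $\prec$ and dissociation set $S$. Consider the iteration in which $\sigma$ lists $S$ according to $\prec$ and the $P_i$ are the parent sets in $D$. The components of $\Sk(D)-S$ partition $R$ into blocks. For each such block $B$, the restriction of $\prec$ to $S\cup B$ is compatible, and all parents of vertices of $B$ lie in $S\cup B$. Thus $w(B)\ge\sum_{v\in B}f_v(P_v)$, and the answer is \emph{yes}.
\end{proof}

\subsection{Lower Bounds for the Exponent}\label{sec:lower}

The first of the following bounds comes from applying the W[2]-hardness construction of~\cite{GK22} to \textsc{Dominating Set}. The second uses the split-and-list method~\cite{W05} and shows that enumerating parent sets in Theorem~\ref{thm:skel} is necessary.

\begin{theorem}\label{thm:lower}
Assume SETH, let $0<\varepsilon<1$, and let $g$ be any function. Then no bounded-error algorithm solves
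\begin{enumerate}
\item[a)] \Moral{\Pi_1} in $g(k)\cdot n^{(1-\varepsilon)k}\cdot\pol$ time, even if all scores are 0 or 1 and $t\le n$, or
\item[b)] \Skel{\Pi_1} in $n^{g(k)}\cdot\delta^{(1-\varepsilon)k}\cdot\pol$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Under SETH, for no fixed $k\ge3$ and $\eta>0$ can one decide in $\Oh(|V|^{k-\eta})$ time whether a graph $G=(V,E)$ has a dominating set of size at most $k$~\cite{PW10}. Create vertices $a_v,b_v,c_v$ for each $v\in V$. Let $f_{b_v}(\{a_v\}):=1$, and let $f_{c_v}(\{a_u\}):=1$ for each $u$ in the closed neighborhood of $v$. All other scores are~0, and $t:=2|V|$.

In a network of score $t$, each $c_v$ chooses a vertex that dominates $v$. The moralized graph is a disjoint union of stars, and the star of $a_u$ has at least three vertices exactly if $u$ is chosen. Its dissociation number is therefore the number of chosen vertices, so the two instances are equivalent. The assumed algorithm would take $\Oh(|V|^{(1-\varepsilon)k+c})$ time with $c$ independent of $k$. This is a contradiction for large $k$.

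b) \textit{Construction.} Fix $k\ge2$ and a CNF formula with $q$ variables and $m\ge1$ clauses. Split the variables into $k$ groups of size at most $\lceil q/k\rceil$. For an assignment $\alpha$ to one group, let $\alpha(C):=1$ if $\alpha$ makes a literal of the clause $C$ true, and $\alpha(C):=0$ otherwise.

Create vertices $s_1,\dots,s_k$, and a vertex $y_{C,b}$ for every clause $C$ and every nonzero vector $b\in\{0,1\}^k$. The vertex $y_{C,b}$ has score~1 for the parent set $\{s_1,\dots,s_k\}$. For each assignment $\alpha$ to the $i$th group, $s_i$ has score $L:=2^km$ for the parent set $\{y_{C,b}\mid b_i\ne\alpha(C)\}$. All other scores are~0, and $t:=kL+m$.

\textit{Correctness.} The set $\{s_1,\dots,s_k\}$ covers all possible arcs, so the sparsity constraint always holds. The vertices $y_{C,b}$ contribute less than $L$ in total. To reach $t$, each $s_i$ must hence choose the parent set of some assignment $\alpha_i$. The vertex $y_{C,b}$ can then obtain score~1 without creating a cycle if and only if it is a parent of no $s_i$, that is, if $b=(\alpha_1(C),\dots,\alpha_k(C))$. A clause has exactly one such vertex if it is satisfied, and none otherwise. So $t$ can be reached if and only if the formula is satisfiable.

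We have $n\le k+2^km$ and $\delta\le2^{\lceil q/k\rceil}+1$. For fixed $k$, the assumed algorithm would decide satisfiability in $2^{(1-\varepsilon+c/k)q}m^{\Oh(1)}$ time with $c$ independent of $k$. Again, this contradicts SETH for large $k$.
\end{proof}

\section{Constrained BNSL for Monotone Graph Classes}\label{sec:classes}

We now consider an arbitrary fixed monotone class $\Pi$. Hidden constants may depend on $\Pi$. We first extend our algorithms to all classes of bounded dissociation number. We then prove hardness for the remaining classes, distinguishing whether or not $\Pi$ contains every forest.

\subsection{Classes with Bounded Dissociation Number}

If $\Pi$ has dissociation number at most $d$, then $\Pi+kv\subseteq\Pi_1+(k+d)v$. This inclusion alone gives no algorithm, since an optimum over the larger class need not lie in the smaller one. We need an exact description of $\Pi$ in which blocks can be chosen independently.

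\begin{definition}
A \emph{template} consists of a graph $C$, its \emph{core}, and a finite set of \emph{attachments}. An attachment is a graph that contains $C$ as an induced subgraph and has one or two further vertices. The template \emph{generates} every graph that is isomorphic to the union of $C$ and any number of copies of attachments, where the copies share exactly the vertices of $C$.
\end{definition}

\begin{lemma}\label{lem:templ}
For every monotone class $\Pi$ of bounded dissociation number, there are finitely many templates that together generate exactly the graphs in $\Pi$.
\end{lemma}
\begin{proof}
Let $d$ bound the dissociation number. Fix one of the finitely many graphs $C_0$ on a vertex set $\{1,\dots,j\}$ with $0\le j\le d$. Let $A_1,\dots,A_r$ be all possible attachments for the core $C_0$, up to renaming the further vertices. For $x\in\mathbb{N}_0^r$, let $G(x)$ be the union of $C_0$ and $x_i$ copies of $A_i$ for each $i$. Every graph in $\Pi$ is isomorphic to such a graph $G(x)$ for some choice of $C_0$.

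By monotonicity, the set $U:=\{x\mid G(x)\notin\Pi\}$ is upward closed in the coordinatewise order. Dickson's lemma~\cite{D13} states that every subset of $\mathbb{N}_0^r$ has finitely many minimal elements. Let $c\ge 1$ bound all coordinates of the minimal elements of $U$, and define $\bar x$ by $\bar x_i:=\min(x_i,c)$. Then $x\in U$ if and only if $\bar x\in U$.

For each $y\in\{0,\dots,c\}^r\setminus U$, take the template with core $G(y)$ whose attachments are the graphs $G(y+e_i)$ with $y_i=c$. Here $e_i$ is the $i$th unit vector. This template generates exactly the graphs $G(x)$ with $\bar x=y$. Together, these templates generate exactly the graphs $G(x)$ that belong to~$\Pi$.
\end{proof}

\begin{proposition}\label{prop:easy}
Theorems~\ref{thm:moral} and~\ref{thm:skel} remain true if $\Pi_1$ is replaced by any monotone class $\Pi$ of bounded dissociation number.
\end{proposition}
\begin{proof}
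Take a template from Lemma~\ref{lem:templ} and a number $j\le\min(k,n)$. Add $j$ vertices to the core and make them adjacent to all other vertices of the core and of every attachment. A graph belongs to $\Pi+kv$ if and only if it is a spanning subgraph of a graph generated by such an extended template. Indeed, the deleted vertices can serve as the $j$ added vertices, and the converse holds by monotonicity.

\textit{Algorithm.} Enumerate the template with its core $C$, the number $j$, a sequence $\sigma$ of $\ell:=j+|V(C)|$ distinct vertices, and an injection of $V(C)$ into the set $S$ of these vertices. This identifies the extended core with a graph $C^*$ on $S$. For a block $B$, let $\mathcal A(B)$ be the set of graphs on $S\cup B$ that arise from an extended attachment by mapping its further vertices bijectively to $B$. The size of $\mathcal A(B)$ is bounded by a constant.

A \emph{host} is obtained by partitioning $R$ into blocks $B$ and taking the union of $C^*$ with one graph $A_B\in\mathcal A(B)$ for each block. We have to find the best DAG that has a topological order extending $\sigma$ and whose moralized graph or skeleton is a subgraph of a host. If $R=\emptyset$, then the order and the host are fixed, and every vertex chooses its best permitted parent set independently. So let $R\ne\emptyset$. A maximum over an empty set is $-\infty$.

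\textit{Moralized Graph.} In~\eqref{eq:w}, maximize additionally over $A\in\mathcal A(B)$, and allow a parent set only if the resulting family is a clique of $A$. The proof of Lemma~\ref{lem:dec} carries over with the following additions. In direction $(\le)$, the maximizing graphs $A$ form a host in which all families are cliques, so this host contains $\Mo(D)$. In direction $(\ge)$, take the blocks of a host that contains $\Mo(D)$. The host has no edges between different blocks and induces $A_B$ on $S\cup B$. Thus each family lies in some $S\cup B$ and is then a clique of $A_B$. Hence Propositions~\ref{prop:det} and~\ref{prop:rand} apply.

\textit{Skeleton.} Enumerate $P_1,\dots,P_\ell$ as in Theorem~\ref{thm:skel}, and require that $C^*$ joins $s_i$ to all of $P_i\cap S$. In~\eqref{eq:ws}, maximize additionally over those $A\in\mathcal A(B)$ that join each $s_i$ to all of $P_i\cap B$, and allow only neighbors in $A$ as parents of $v\in B$. These conditions say precisely that every arc is an edge of the host. So the proof of Theorem~\ref{thm:skel} carries over, using the blocks of the host in direction $(\Leftarrow)$.

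\textit{Running Time.} Since $\ell\le k+\Oh(1)$, there are $n^{k+\Oh(1)}$ initial choices. The factors $n^\ell$, $2^\ell$, and $\delta^\ell$ exceed $n^k$, $2^k$, and $\delta^k$ by at most a polynomial factor.
\end{proof}

\subsection{Classes That Exclude a Forest}

The main difficulty in the next reduction is that $\Pi$ is arbitrary. For example, it may allow many copies of either of two trees, but not many copies of both. We deal with this by admitting trees one at a time until the first obstruction appears. The second case of the proof builds on the \textsc{Hamiltonian Path} reductions in~\cite{M01,GK22}.

\begin{proposition}\label{prop:noforest}
Let $\Pi$ be a monotone class of unbounded dissociation number with $\Pi_F\not\subseteq\Pi$. Then \Moral{\Pi} and \Skel{\Pi} are NP-hard for $k=0$, even if all scores are 0 or 1 and all potential parent sets have size at most~1.
\end{proposition}
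\begin{proof}
We describe an instance by a directed graph $\Gamma$. We set $f_v(\{u\}):=1$ for each arc $(u,v)$, set all other scores to~0, and let $t$ be the number of vertices with an incoming arc. A network of score $t$ is an acyclic choice of one incoming arc for each such vertex. We call the skeleton of such a network a \emph{selection}. It is a forest, and it equals the moralized graph. To \emph{force} a forest, we add it to $\Gamma$ with each component directed away from a root.

\textit{Finding an Obstruction.} Call a set $\mathcal G$ of trees \emph{free} if $\Pi$ contains every forest whose components are all isomorphic to members of $\mathcal G$. Let $d$ be the supremum of all $j$ such that $\{K_{1,j}\}$ is free. In any graph, the vertices of a maximal collection of disjoint paths on three vertices form a dissociation set. Since the dissociation number is unbounded, $\Pi$ contains $mK_{1,2}$ for all $m$. So $2\le d\le\infty$.

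Let $\mathcal G_0$ be the set of stars of maximum degree at most $d$, including the single vertex. This set is free by monotonicity. List all other trees of maximum degree at most $d$ as $H_1,H_2,\dots$ by nondecreasing number of vertices, and let $\mathcal G_i:=\mathcal G_0\cup\{H_1,\dots,H_i\}$.

In each of the two cases below, we obtain a free set $\mathcal G$, a forest $F$ with components in $\mathcal G$, a tree $H$, and a number $m$ such that $F+mH\notin\Pi$. We then construct $\Gamma$ from an instance of an NP-hard problem such that
\begin{enumerate}
\item[(i)] for a yes-instance, some selection has all its components in $\mathcal G$, and
\item[(ii)] for a no-instance, every selection contains $H$ as a subgraph.
\end{enumerate}
This suffices. Take $m$ disjoint copies of $\Gamma$ and a forced copy of $F$. For a yes-instance, some selection lies in $\Pi$ because $\mathcal G$ is free. For a no-instance, every selection contains $F+mH$ and thus lies outside $\Pi$. As $F$, $H$, and $m$ depend only on $\Pi$, the reduction takes polynomial time.

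\textbf{Case 1: Some $\mathcal G_i$ is not free.} Take the smallest such $i$, and set $\mathcal G:=\mathcal G_{i-1}$ and $H:=H_i$. Suitable $F$ and $m$ exist by the choice of $i$. Since $H$ is not a star, a longest path of $H$ has at least four vertices. Let its first three vertices be $c,p,q$. All neighbors of $p$ other than $q$ are leaves. Let $a$ be the degree of $p$, so $2\le a\le d$, and let $Z$ be the component of $H-p$ that contains $q$. Note that $\mathcal G$ contains $H-c$ and all stars of maximum degree at most $a$.

\textit{Construction.} We reduce from \textsc{Sparse SAT}.
\begin{itemize}
\item For each occurrence $o$, create a vertex $p_o$ with $a-2$ forced leaves.
\item For each clause $C$, force a copy of $Z$ rooted at the copy $q_C$ of $q$. Add the arc $(p_o,q_C)$ for each occurrence $o$ in $C$.
\item For each pair $\{o,o'\}$ of occurrences of complementary literals, create a \emph{conflict vertex} with incoming arcs from $p_o$ and $p_{o'}$.
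\end{itemize}
Since each variable occurs at most three times, each $p_o$ has arcs to at most two conflict vertices. The graph $\Gamma$ is acyclic. We call $o$ \emph{chosen} if the vertex $q_C$ of its clause takes $p_o$ as its parent.

\textit{Correctness.} For (i), fix a satisfying assignment and choose one true occurrence in each clause. No two chosen occurrences are complementary. So every conflict vertex can take a parent $p_o$ such that $o$ is not chosen. If $o$ is chosen, then the component of $p_o$ is isomorphic to $H-c$. Otherwise, it is a star of maximum degree at most $(a-2)+2=a$. There are no further components.

For (ii), consider any selection for an unsatisfiable formula. Each clause has a chosen occurrence, so two chosen occurrences $o$ and $o'$ are complementary. Their conflict vertex takes one of them, say $p_o$, as its parent. Now $p_o$, its $a-2$ forced leaves, this conflict vertex, and the attached copy of $Z$ form a copy of $H$.

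\textbf{Case 2: Every $\mathcal G_i$ is free.} A forest has finitely many components, so the set $\mathcal G$ of all trees of maximum degree at most $d$ is free. Since $\Pi$ excludes a forest, $d$ is finite. Let $H:=K_{1,d+1}$ and let $F$ be empty. By the definition of $d$, we have $mH\notin\Pi$ for some $m$.

\textit{Construction.} We reduce from the NP-hard problem of deciding whether a directed graph $G$ has a Hamiltonian path that starts in a given vertex $r$~\cite{GJ79}. We may assume that $r$ is the only vertex without incoming arcs. To obtain $\Gamma$ from $G$, attach $d-1$ forced leaves to $r$ and $d-2$ forced leaves to every other vertex.

\textit{Correctness.} A selection consists of a spanning arborescence of $G$ with root $r$ and the forced leaves. A vertex of $G$ with $j$ children in the arborescence has degree $d-1+j$ in the selection. If the arborescence is a path, then the selection is a tree of maximum degree at most $d$. Otherwise, the selection contains $K_{1,d+1}$. This gives (i) and (ii).
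\end{proof}

\subsection{Classes That Contain All Forests}

If $\Pi_F\subseteq\Pi$, then instances with parent sets of size at most~1 are easy. In this case, hardness comes from acyclicity, and one additional vertex is enough.

\begin{proposition}\label{prop:forest}
Let $\Pi$ be a monotone class with $\Pi_F\subseteq\Pi$. Then \Moral{\Pi} and \Skel{\Pi} are NP-hard for every fixed $k\ge1$, even if all scores are at most $n$ and all potential parent sets have size at most~2.
\end{proposition}
\begin{proof}
We reduce from \textsc{Sparse SAT}. A satisfiable formula will give a DAG $D$ of score $t$ with $\Mo(D)\in\Pi_F+1v$, and hence also $\Sk(D)\in\Pi_F+1v$. For an unsatisfiable formula, no DAG at all will reach the score $t$. This proves the claim for both problems and all $k\ge1$.

\textit{Construction.} Let the formula have $q$ variables. Create vertices $z_0,\dots,z_q$ and $s$. For each of the two literals $\lambda$ of the $i$th variable, create three \emph{inner} vertices $\lambda^1,\lambda^2,\lambda^3$. Call the sequence $(z_{i-1},\lambda^1,\lambda^2,\lambda^3,z_i)$ the \emph{route} of $\lambda$. Identify the occurrences of $\lambda$ with distinct inner vertices of its route.

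Arrange the occurrences of each clause in a cyclic order. For an occurrence $v$, let $\rho(v)\neq v$ be its predecessor in this order. For every other inner vertex $v$, let $\rho(v):=z_0$. With $L:=3q+1$, the nonzero scores are
\begin{align*}
f_v(\{u\})&:=L &&\text{if $u$ immediately precedes $v$ on a route,}\\
f_s(\{z_q\})&:=L,\\
f_v(\{\rho(v),s\})&:=L+1 &&\text{for every inner vertex $v$.}
\end{align*}
We have $n=7q+2$, and we set $t:=(n-1)L+3q$.

\textit{Intuition.} The ancestors of $s$ follow one route per variable and cannot have $s$ as a parent. All other inner vertices must take the better parent set. This closes a directed cycle in every clause that the chosen routes miss.

\textit{Correctness.} $(\Rightarrow)$ Fix a satisfying assignment. Concatenate the routes of the true literals and append $s$. This gives a directed path $W$. Give each of the $3q$ inner vertices $v$ outside $W$ the parent set $\{\rho(v),s\}$. The resulting graph $D$ has score $t$.

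Every clause has an occurrence on $W$. So for each $v$ outside $W$, there is a smallest $j\ge1$ such that $\rho^j(v)$ lies on $W$. Listing first $W$ and then the remaining vertices by increasing $j$ gives a topological order of $D$. Every vertex has at most one parent other than $s$. Hence $\Mo(D)-s$ is the skeleton of a DAG with in-degrees at most~1, which is a forest.

$(\Leftarrow)$ Let $D$ be any DAG of score at least $t$. If a vertex other than $z_0$ had score~0, then the total would be at most $(n-2)L+6q<t$. So all these vertices have parent sets of positive score.

No ancestor of $s$ has $s$ as a parent. Following parents backwards from $s$, we therefore traverse one complete route for each variable and arrive at $z_0$. Set the literals of these routes to true. Their $3q$ inner vertices have score $L$. To reach $t$, each of the other $3q$ inner vertices $v$ must have score $L+1$, and thus the parent $\rho(v)$. The occurrences of an unsatisfied clause would form a directed cycle. Consequently, all clauses are satisfied.
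\end{proof}

\subsection{The Dichotomy}

\begin{theorem}\label{thm:dich}
Let $\Pi$ be a monotone graph class.
\begin{enumerate}
\item[a)] If $\Pi$ has bounded dissociation number, then \Moral{\Pi} can be solved in $n^{2k}\cdot\pol$ time and in randomized $(2n)^k\cdot t\cdot\pol$ time, and \Skel{\Pi} can be solved in $(n\delta)^k\cdot\pol$ time.
\item[b)] Otherwise, both problems are NP-hard for every fixed $k\ge1$, even if all scores are at most $n$ and all potential parent sets have size at most~2. If $\Pi$ excludes some forest, this also holds for $k=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part a) is Proposition~\ref{prop:easy}. If $\Pi_F\subseteq\Pi$, then part b) is Proposition~\ref{prop:forest}. Otherwise, let $F\notin\Pi$ be a forest and fix $k\ge0$. Deleting at most $k$ vertices from $(k+1)F$ leaves a copy of $F$ intact. So $\Pi+kv$ is a monotone class of unbounded dissociation number that excludes a forest. Apply Proposition~\ref{prop:noforest} to this class.
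\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, the condition $k\ge1$ cannot be dropped in general: for $k=0$, \Moral{\Pi_F} is the optimal branching problem.

\section{Conclusion}

Among monotone graph classes, bounded dissociation number characterizes when learning under a vertex deletion constraint has an XP-time algorithm, unless $\mathrm{P}=\mathrm{NP}$. The boundary is the same for skeletons and moralized graphs. The running times differ, however: under SETH, a factor of essentially $\delta^k$ is necessary for skeletons, while moralized graphs do not need it.

We leave two questions open. First, can \Moral{\Pi_1} be solved exactly in $g(k)\cdot n^k\cdot\pol$ time for arbitrary binary scores, or without randomness? It would suffice to find an optimal decomposition in $g(k)\cdot\pol$ time. Second, Theorem~\ref{thm:dich} does not classify the case $k=0$ for classes that contain all forests. This case includes moralized graphs with a feedback edge set of constant size, whose complexity was posed as a question in~\cite{GK22}.

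\end{document}
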